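\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Siladi\'c's theorem: all difference matrices and arbitrary energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dousse's weighted words version of Siladi\'c's theorem states that a certain $6\times 6$ matrix of minimal differences leads to the infinite product $\prod_{n\geq1}(1+aq^n)(1+bq^n)$. We find all the integer matrices with this property. Up to exchanging $a$ and $b$ there are exactly $27$, and they give new companions of Siladi\'c's identity. Konan extended Dousse's theorem to any set of primary colours whose minimal differences, called energies, are $0$ or $1$. We remove this hypothesis by also imposing conditions on non-consecutive parts, and for every integer energy we determine all the matrices for which Konan's identity holds.
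\end{abstract}

\maketitle

\section{Introduction}
A partition of $n$ is a way of writing $n$ as a sum of positive integers, listed in non-increasing order. An identity of the Rogers-Ramanujan type equates the number of partitions with some difference conditions and the number of partitions with some congruence conditions. In the model example~\cite{RR}, parts differ by at least $2$ on one side and are congruent to $\pm1$ modulo $5$ on the other.

Siladi\'c~\cite{Siladic} obtained an identity of this type from the affine Lie algebra $A_2^{(2)}$. We quote it in the form due to Dousse~\cite{Dousse1}.

\begin{theorem}[Siladi\'c]
The number of partitions of $n$ into distinct odd parts equals the number of partitions $\lambda_1+\cdots+\lambda_s$ of $n$ with no part $2$, such that $\lambda_i-\lambda_{i+1}\geq5$ and
\begin{align*}
\lambda_i-\lambda_{i+1}=5&\Rightarrow\lambda_i\equiv1,4 \pmod 8,\\
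\lambda_i-\lambda_{i+1}=6&\Rightarrow\lambda_i\equiv1,3,5,7 \pmod 8,\\
\lambda_i-\lambda_{i+1}=7&\Rightarrow\lambda_i\equiv0,1,3,4,6,7 \pmod 8,\\
\lambda_i-\lambda_{i+1}=8&\Rightarrow\lambda_i\equiv0,1,3,4,5,7 \pmod 8.
\end{align*}
\end{theorem}

Dousse~\cite{Dousse2} refined this theorem by the method of weighted words, which Alladi and Gordon~\cite{AG} had devised for Schur's theorem. We describe her result in the notation of Konan~\cite{Konan1}, who split her colour $ab$ according to parity and so reduced her conditions to a $6\times6$ matrix.

Let $\C=\{a,b\}$ be the set of \emph{primary} colours, and put
\begin{equation}\label{eps}
\ep(a,a)=\ep(a,b)=\ep(b,b)=1,\qquad \ep(b,a)=0.
\end{equation}
Every integer appears in each primary colour. For $c,c'\in\C$, the integers congruent to $\ep(c,c')$ modulo $2$ also appear in the \emph{secondary} colour $cc'$. Thus $aa$, $ab$ and $bb$ colour odd integers, and $ba$ colours even integers.

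A \emph{difference matrix} is any integer matrix $\Delta$ indexed by the primary and secondary colours. The difference of two secondary parts has a prescribed parity, and we require, at no cost, that the corresponding entry of $\Delta$ has this parity. A \emph{$\Delta$-partition} of $n$ is a sequence $\lambda_1,\dots,\lambda_s$ of coloured integers with sum $n$ such that
\begin{itemize}
\item $\lambda_i-\lambda_{i+1}\geq\Delta(z,z')$ if $\lambda_i$ has colour $z$ and $\lambda_{i+1}$ has colour $z'$,
\item $\lambda_s\geq1$ if $\lambda_s$ is primary, and $\lambda_s\geq2+\ep(c,c')$ if it has colour $cc'$.
\end{itemize}
Its \emph{word} is the concatenation of the colours of its parts. Let $D_\Delta(u,v,n)$ be the number of $\Delta$-partitions of $n$ whose word has $u$ letters $a$ and $v$ letters $b$.

Given an integer $t_w$ for each word $w$ of three letters, let $\Delta_t$ be the matrix
\begin{equation}\label{matrix}
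\bordermatrix{ & a & b & aa & ab & ba & bb \cr
a & 2&2&1+t_{aaa}&1+t_{aab}&1+t_{aba}&1+t_{abb} \cr
b & 1&2&t_{baa}&t_{bab}&1+t_{bba}&1+t_{bbb} \cr
aa & 4-t_{aaa}&4-t_{aab}&4&4&3&4 \cr
ab & 2-t_{aba}&4-t_{abb}&2&2&3&4 \cr
ba & 3-t_{baa}&3-t_{bab}&3&3&2&3 \cr
bb & 2-t_{bba}&4-t_{bbb}&2&2&3&4}.
\end{equation}

\begin{theorem}[Dousse]\label{th:dousse}
Let $\Delta=\Delta_t$, where $t_{aba}=t_{bba}=0$ and the six other $t_w$ equal $1$. Then
\begin{equation}\label{product}
\sum_{u,v,n}D_\Delta(u,v,n)a^ub^vq^n=\prod_{n\geq1}(1+aq^n)(1+bq^n).
\end{equation}
\end{theorem}

Dousse derived companions of Siladi\'c's and Schur's theorems by dilating this one matrix in different ways. Our main result gives every matrix which can take its place.

\begin{theorem}\label{th:main}
A difference matrix $\Delta$ satisfies \eqref{product} if and only if, possibly after the exchange $a\leftrightarrow b$, $aa\leftrightarrow bb$, it equals $\Delta_t$, where the $t_w$ belong to $\{-1,0,1\}$ and
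\begin{equation}\label{ineq}
\begin{gathered}
t_{bba}\leq t_{baa}\leq t_{aaa}\leq t_{aab}\leq t_{abb}\leq t_{bbb}\leq t_{bba}+1,\\
t_{bba}\leq t_{bab}\leq t_{abb},\\
\max(t_{aab},t_{bab})-1\leq t_{aba}\leq\min(t_{baa},t_{bab}).
\end{gathered}
\end{equation}
There are exactly $27$ such matrices $\Delta_t$.
\end{theorem}

For example, take $t_{abb}=t_{bbb}=1$ and the other $t_w$ equal to $0$. The dilations $q\to q^4$, $a\to aq^{-3}$, $b\to bq^{-1}$ send $k_a$, $k_b$, $k_{aa}$, $k_{ab}$, $k_{ba}$, $k_{bb}$ to $4k-3$, $4k-1$, $4k-6$, $4k-4$, $4k-4$, $4k-2$. Reading \eqref{matrix} row by row, we get a new companion of Siladi\'c's theorem.

\begin{theorem}\label{th:comp}
Consider the partitions $\lambda_1+\cdots+\lambda_s$ of $n$ with no part $2$ whose differences obey the table
\[
\begin{array}{c|cccccccc}
\lambda_i \bmod 8&0&1&2&3&4&5&6&7\\ \hline
\lambda_i-\lambda_{i+1}&\geq7&\geq5&\geq9&3\text{ or}\geq5&\geq8&\geq5&\geq10&\geq6
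\end{array}
\]
Let $u$ count their parts $\equiv0,1\pmod 4$ once and their parts $\equiv6\pmod 8$ twice. Let $v$ count their parts $\equiv0,3\pmod4$ once and their parts $\equiv2\pmod8$ twice. For all $u,v,n\in\N$, there are as many such partitions as partitions of $n$ into $u$ distinct parts $\equiv1\pmod4$ and $v$ distinct parts $\equiv3\pmod4$.
\end{theorem}

Konan proved Theorem~\ref{th:dousse} bijectively and extended it to any number of primary colours~\cite{Konan1}, and then to other functions $\ep$~\cite{Konan2}. Let $\C$ now be any set, and let $\ep:\C^2\to\Z$ be any function, called the \emph{energy}. The definition of $\Delta$-partitions is unchanged. For a word $w=c_1\cdots c_n$, write
\[
\ep_i=\ep(c_i,c_{i+1}),\qquad h_i=1+\ep_i+\cdots+\ep_{n-1},\qquad \sigma(w)=h_1+\cdots+h_n.
\]
An \emph{$\ep$-partition} with word $w$ is a sequence $k_1,\dots,k_n$, coloured $c_1,\dots,c_n$, such that $k_i-k_{i+1}\geq\ep_i$ and $k_n\geq1$. For the energy \eqref{eps}, these are the partitions into distinct coloured parts generated by the product in \eqref{product}. We say that $\Delta$ \emph{preserves words} if, for every word and every sum, there are as many $\Delta$-partitions as $\ep$-partitions. For $t:\C^3\to\Z$, we generalise \eqref{matrix} by
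\begin{equation}\label{general}
\begin{aligned}
\Delta_t(c_1,c_2)&=\ep_1+1,& \Delta_t(c_1c_2,c_3)&=\ep_1+2\ep_2+1-t_{c_1c_2c_3},\\
\Delta_t(c_1,c_2c_3)&=\ep_1+t_{c_1c_2c_3},& \Delta_t(c_1c_2,c_3c_4)&=\ep_1+2\ep_2+\ep_3.
\end{aligned}
\end{equation}

\begin{theorem}[Konan~\cite{Konan2}]\label{th:konan}
If $\ep$ takes only the values $0$ and $1$, and $t_{c_1c_2c_3}=\ep(c_2,c_3)$, then $\Delta_t$ preserves words.
\end{theorem}

Our second result gives the exact range of this phenomenon. For a word of four letters, put
\[
\delta(c_1c_2c_3c_4)=t_{c_1c_2c_3}+\ep(c_3,c_4)-t_{c_2c_3c_4}.
\]

\begin{theorem}\label{th:words}
Let $\ep:\C^2\to\Z$ be any energy. A difference matrix preserves words if and only if it equals $\Delta_t$ for some $t:\C^3\to\{-1,0,1\}$ such that $\delta(w)\in\{0,1\}$ for all $w\in\C^4$.
\end{theorem}

Konan's choice of $t$ gives $\delta=\ep(c_2,c_3)$, so it works only under his hypothesis. Other choices reach other energies. For instance, let $\C=\{a,b,c\}$, $\ep(a,b)=2$, $\ep(b,c)=1$ and $\ep=0$ elsewhere. Then $t_{c_1c_2c_3}=\min(\ep(c_2,c_3),1)$ is a solution.

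On the other hand $\delta(cccc)=\ep(c,c)$, so no matrix exists for the Rogers-Ramanujan energy $\ep(c,c)=2$. This obstruction disappears if we also compare parts which are not consecutive. In a sequence of primary and secondary parts, call the \emph{position} of a part the index of its first letter in the word.

\begin{theorem}\label{th:all}
Let $\ep:\C^2\to\Z$ be any energy. For every word and every sum, the $\ep$-partitions are in bijection with the sequences of primary and secondary parts in which each part $\mu$, of position $l$, satisfies the following.
\begin{enumerate}
\item If $\mu$ is primary, then $\mu\geq h_l$, and $\lambda-\mu>h_i-h_l$ for every part $\lambda$ of position $i<l$.
\item If $\mu$ is secondary, then $\mu\geq h_l+h_{l+1}$, and $\lambda-\mu\geq h_i+h_{i+1}-h_l-h_{l+1}$ for every part $\lambda$ of position $i<l$.
\end{enumerate}
If $\ep$ takes only the values $0$ and $1$, these sequences are the $\Delta_t$-partitions of Theorem~\ref{th:konan}.
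\end{theorem}

With one colour and $\ep=2$, this is a companion of the first Rogers-Ramanujan identity. Allow even parts to be marked, and count marked parts twice. Let $m_j$ be the number of parts among $\lambda_j,\lambda_{j+1},\dots$, counted in this way. For all $j$ and all $i<j$, require
\[
\begin{cases}
\lambda_j\geq2m_j-1\text{ and }\lambda_i-\lambda_j>2(m_i-m_j)&\text{if $\lambda_j$ is not marked},\\
\lambda_j\geq4m_j-4\text{ and }\lambda_i-\lambda_j\geq4(m_i-m_j)&\text{if $\lambda_j$ is marked}.
\end{cases}
\]
The number of such partitions of $n$ equals the number of partitions of $n$ into parts congruent to $\pm1$ modulo $5$.

\section{Idea of the proof}\label{idea}
We write $(q)_n=(1-q)\cdots(1-q^n)$, and we let $\chi(P)$ be $1$ or $0$ according as $P$ is true or false. Fix a word $w=c_1\cdots c_n$.

As in~\cite{AG}, we first subtract the minimal partition. This turns an $\ep$-partition into the non-increasing sequence of non-negative integers $k_i-h_i$. So the $\ep$-partitions with word $w$ have generating function $q^{\sigma(w)}/(q)_n$. Now remove as many pairs $(s,s)$ of equal terms as possible. We find that these partitions are in bijection with the pairs of lists
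\begin{equation}\label{lists}
p_1>\cdots>p_{n-2j}\geq0,\qquad s_1\geq\cdots\geq s_j\geq0\qquad(0\leq 2j\leq n),
\end{equation}
the sum of the partition being $\sigma(w)+\sum p_i+2\sum s_i$.

Next consider a sequence of primary and secondary parts with word $w$. The \emph{level} of a part $\lambda$ of position $i$ is the integer
\[
p=\lambda-h_i\ \text{ if $\lambda$ is primary},\qquad s=\tfrac12(\lambda-h_i-h_{i+1})\ \text{ if $\lambda$ is secondary}.
\]
The letters $p,p'$ always denote levels of primary parts, and $s,s'$ levels of secondary parts. The sum of the sequence is again $\sigma(w)+\sum p+2\sum s$.

Let $\theta_1,\dots,\theta_{n-2}$ be any integers. We say that a part of position $i$ and a later part are \emph{in order} if their levels satisfy the relevant condition below.
\[
\begin{array}{c|cccc}
\text{earlier, later}&p,\,p'&s,\,s'&p,\,s&s,\,p\\ \hline
\text{condition}&p>p'&s\geq s'&p-2s\geq\theta_i&p-2s<\theta_i
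\end{array}
\]
The sequence is \emph{$\theta$-ordered} if all its levels are non-negative and any two of its parts are in order.

\begin{proposition}\label{key}
Listing the levels is a bijection from the $\theta$-ordered sequences with word $w$ to the pairs of lists \eqref{lists}.
\end{proposition}

\begin{proof}
We rebuild the sequence from left to right. Suppose that we have reached position $i$. If one list is exhausted, there is no choice. Otherwise $i\leq n-2$; let $p$ and $s$ be the first unused terms. The next part must have level $p$ if $p-2s\geq\theta_i$, and level $s$ if not. As the lists are monotone, this part is then in order with all the later ones. The word determines its colour, and the level determines its size.
\end{proof}

Take $\theta_i=h_{i+1}$. Replacing levels by their definition, we see that the $\theta$-ordered sequences are those described by (1) and (2) in Theorem~\ref{th:all}. This proves that theorem, apart from its last sentence.

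The idea of fusing pairs and moving them while the word stays fixed is Konan's~\cite{Konan1,Konan2}, who adapted an algorithm of Bressoud~\cite{Bressoud}. The levels are the quantities conserved by his moves. What we add here is the freedom to choose $\theta$.

In Section~\ref{words} we find when it is enough to compare consecutive parts, and we prove Theorem~\ref{th:words}. The converse half of Theorem~\ref{th:main} is harder, since errors coming from different words might cancel. In Section~\ref{proofmain} we exclude this by studying the poles of the generating functions at roots of unity.

\section{Matrices which preserve words}\label{words}
In this section $\ep$ is arbitrary.

\begin{lemma}\label{local}
Suppose that $\theta_i-\theta_{i+1}\in\{0,1\}$ for all $i$ and, if $n\geq3$, that $0\leq\theta_{n-2}\leq2$. If the last level of a sequence is non-negative and its consecutive parts are in order, then it is $\theta$-ordered.
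\end{lemma}

\begin{proof}
We have $0\leq\theta_i\leq n-i$. We argue by induction from the right. Assume that the parts after the one of position $i$ have non-negative levels and are pairwise in order. There are four cases for the levels of this part and the next one.
\begin{itemize}
\item $p,p'$. Then $p>p'\geq0$, and any later $s$ has $p-2s\geq1+\theta_{i+1}\geq\theta_i$.
\item $p,s$. Then $p\geq2s+\theta_i\geq0$, and any later $p'$ has $p'<2s+\theta_{i+1}\leq p$.
\item $s,s'$. Then $s\geq s'\geq0$, and any later $p$ has $p<2s'+\theta_{i+2}\leq2s+\theta_i$.
\item $s,p$. Any later $s'$ has $2s'\leq p-\theta_{i+2}<2s+2$, so that $s\geq s'\geq0$. If there is no later $s'$, then $p\geq n-i-2$, so that $2s>p-\theta_i\geq-2$ and again $s\geq0$.
\end{itemize}
The remaining comparisons follow from the monotonicity of the later levels.
\end{proof}

For any difference matrix $\Delta$, define integers $t_w$, $t'_w$ and $\gamma(w)$ by
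\begin{align*}
\Delta(c_1,c_2c_3)&=\ep_1+t_{c_1c_2c_3},\\
\Delta(c_1c_2,c_3)&=\ep_1+2\ep_2+1-t'_{c_1c_2c_3},\\
\Delta(c_1c_2,c_3c_4)&=\ep_1+2\ep_2+\ep_3+2\gamma(c_1c_2c_3c_4).
\end{align*}
In terms of levels, the condition between a part of position $i$ and the next part reads
\begin{equation}\label{translate}
\begin{aligned}
p,p':&\quad p-p'\geq\Delta(c_i,c_{i+1})-\ep_i,\\
p,s:&\quad p-2s\geq t_{c_ic_{i+1}c_{i+2}}+h_{i+2},\\
s,p:&\quad p-2s<t'_{c_ic_{i+1}c_{i+2}}+h_{i+2},\\
s,s':&\quad s-s'\geq\gamma(c_i\cdots c_{i+3}).
\end{aligned}
\end{equation}
The condition on the last part says that its level is non-negative.

Let $R_w$ be the generating function of the $\Delta$-partitions with word $w$, minus $q^{\sigma(w)}/(q)_n$. Comparing with \eqref{lists}, we get
\begin{equation}\label{two}
R_{c_1c_2}=q^{\sigma(c_1c_2)}\,\frac{q^{\Delta(c_1,c_2)-\ep_1}-q}{(q)_2}.
\end{equation}
In the next two lemmas we assume that $\Delta(c,c')=\ep(c,c')+1$ for all $c,c'\in\C$. The sequences with no secondary part then match the case $j=0$ of \eqref{lists}.

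\begin{lemma}\label{three}
If $w$ has three letters, then
\[
R_w=q^{\sigma(w)+1}\frac{q^{t_w}-q^{t'_w}}{(1-q)(1-q^4)}+E_w,
\]
where $E_w$ is a Laurent polynomial with non-negative coefficients, which is zero exactly when $t'_w\in\{-1,0,1\}$. In particular, $R_w=0$ if and only if $t_w=t'_w\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
The sequences with levels $p,s$, in this order, have generating function $q^{\sigma(w)+t_w+1}/((1-q)(1-q^4))$. So it suffices to prove the formula when $t_w=t'_w$. Put $\theta=t'_w+1$. Each pair $p,s\geq0$ then occurs in exactly one order. The other pairs which occur are those with
\[
p<0\leq s,\ \ p-2s\geq\theta\qquad\text{or}\qquad s<0\leq p,\ \ p-2s<\theta.
\]
They are finite in number, and there are none exactly when $0\leq\theta\leq2$. For the last statement, note that $R_w$ has a pole at $q=1$ if $t_w\neq t'_w$.
\end{proof}

\begin{lemma}\label{four}
Let $w=c_1c_2c_3c_4$, and suppose that $t=t'\in\{-1,0,1\}$ on $c_1c_2c_3$ and on $c_2c_3c_4$. Put $\theta_1=t_{c_1c_2c_3}+\ep_3+1$ and $\theta_2=t_{c_2c_3c_4}+1$, so that $\theta_1-\theta_2=\delta(w)$. Let
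\[
U_w=\{(r,r')\in\Z^2:\ \theta_1\leq r\leq r'<\theta_2\ \text{ or }\ \theta_2\leq r'<r<\theta_1\}.
\]
Then
\[
q^{-\sigma(w)}R_w=\sum_{(r,r')\in U_w}\frac{q^{r+r'+6\lceil-r'/2\rceil}}{1-q^6}+\frac{q^{2\gamma(w)}-1}{(1-q^2)(1-q^4)}.
\]
\end{lemma}

\begin{proof}
The last term comes from the sequences with two secondary parts. For those with one, put $r=p-2s$ and $r'=p'-2s$. The conditions are
\begin{align*}
p,p',s:&\quad r>r',\quad r'\geq\theta_2,\quad s\geq0,\\
p,s,p':&\quad r\geq\theta_1,\quad r'<\theta_2,\quad p'\geq0,\\
s,p,p':&\quad r<\theta_1,\quad r>r',\quad p'\geq0.
\end{align*}
We have $0\leq\theta_2\leq2$. Hence $s\geq0$ implies $p'\geq0$ when $r'\geq\theta_2$, and $p'\geq0$ implies $s\geq0$ when $r'<\theta_2$. So the first line, the second with $r>r'$ and the third with $r'<\theta_2$ together give each triple $p>p'\geq0$, $s\geq0$ exactly once. What remains is $(r,r')\in U_w$ with $2s+r'\geq0$, and there $p+p'+2s=r+r'+6s$.
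\end{proof}

We record three immediate facts about $U_w$.
\begin{itemize}
\item If $\delta(w)\in\{0,1\}$, it is empty.
\item If $\delta(w)\in\{-1,2\}$, it has one element, and $r+r'=\theta_1+\theta_2-1$.
\item Otherwise $r+r'$ takes at least three consecutive values on it. If $\delta(w)\in\{-2,3\}$, it has exactly three elements.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:words}]
Let $t$ be as in the theorem, and put $\theta_i=t_{c_ic_{i+1}c_{i+2}}+h_{i+2}$. Then $\theta_i-\theta_{i+1}=\delta(c_i\cdots c_{i+3})\in\{0,1\}$ and $0\leq\theta_{n-2}\leq2$. By \eqref{translate} and Lemma~\ref{local}, the $\Delta_t$-partitions are the $\theta$-ordered sequences. So $\Delta_t$ preserves words by Proposition~\ref{key}. For Konan's choice of $t$ we have $\theta_i=h_{i+1}$, which also proves the last sentence of Theorem~\ref{th:all}.

Conversely, suppose that all the $R_w$ vanish. By \eqref{two} and Lemma~\ref{three}, we have $\Delta(c,c')=\ep(c,c')+1$ and $t=t'\in\{-1,0,1\}$. Now use Lemma~\ref{four}. If $U_w$ had one element, $R_w$ would have a pole at the primitive cube roots of unity. If it had more, $q^{-\sigma(w)}R_w$ would contain odd powers of $q$ with positive coefficients. Hence $\delta(w)\in\{0,1\}$, and then $\gamma(w)=0$.
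\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{proofmain}
From now on $\ep$ is given by \eqref{eps}. The \emph{content} of a word is the corresponding monomial $a^ub^v$. Identity \eqref{product} says that the sum of the $R_w$ over each content is zero.

\subsection{The $27$ matrices}
Writing out the sixteen conditions $\delta(w)\in\{0,1\}$ gives exactly \eqref{ineq}. So the matrices of Theorem~\ref{th:main} satisfy \eqref{product}, by Theorem~\ref{th:words}.

Let us count them. If $t_{bba}=0$, then $(t_{baa},t_{aaa},t_{aab},t_{abb},t_{bbb})$ consists of zeros followed by $0,1,\dots,5$ ones. There are respectively $2,2,3,2,2,3$ choices for $(t_{bab},t_{aba})$. This gives $14$ solutions, three of which have $t_{aba}=-1$. Subtracting $1$ from the other $11$ gives the solutions with $t_{bba}=-1$. There are $2$ solutions with $t_{bba}=1$, and so $27$ in all.

For the rest of the section, let $\Delta$ be any matrix satisfying \eqref{product}. By \eqref{two}, the contents $a^2$, $b^2$ and $ab$ give $\Delta(a,a)=\Delta(b,b)=2$ and $q^{\Delta(a,b)}+q^{\Delta(b,a)}=q+q^2$. After the exchange allowed in the theorem, we may assume that $\Delta(c,c')=\ep(c,c')+1$ for all $c,c'\in\C$. We must prove that $t=t'\in\{-1,0,1\}$, that $\delta\in\{0,1\}$ and that $\gamma=0$.

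\subsection{The equality $t=t'$}
Consider the $\Delta$-partitions with $N$ parts of given colours $z_1,\dots,z_N$, and put $\Delta_i=\Delta(z_i,z_{i+1})$. Take the differences and the last part as coordinates. The parity conditions involve these coordinates only modulo $2$, so the generating function has denominator $(1-q^2)\cdots(1-q^{2N})$.

Suppose that $z_j$ is the only secondary colour, and let $\eta=1$ if it colours even integers and $\eta=-1$ otherwise. Let $\lambda^0$ be the integer sequence with differences $\Delta_i$ and with the least allowed last part, and let $|\lambda^0|$ be its sum. Inserting the factor $\frac12(1+\eta(-1)^{\lambda_j})$, we find the generating function
\begin{equation}\label{gf}
\frac{q^{|\lambda^0|}}{2}\left(\frac1{(q)_N}+\frac{\eta\,(-1)^{\lambda^0_j}}{(q)_{j-1}(1+q^j)\cdots(1+q^N)}\right).
\end{equation}

Let $c\in\{a,b\}$, let $\bar c$ be the other letter, and put $e=\chi(c=b)$. By Lemma~\ref{three}, $t_{ccc}=t'_{ccc}\in\{-1,0,1\}$. Set
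\[
x_1=t_{\bar ccc}-t_{ccc},\qquad x_2=t_{c\bar cc}-t_{ccc},\qquad x_3=t_{cc\bar c}-t_{ccc}+e,
\]
define $x'_1,x'_2,x'_3$ in the same way from $t'$, and put
\[
d_1=x_1,\qquad d_2=x_2-x'_1,\qquad d_3=x_3-x'_2-1,\qquad d_4=-x'_3.
\]
If $x=x'$, then $1+d_i$ is the value of $\delta$ on the word of content $c^3\bar c$ whose $i$th letter is $\bar c$.

\medskip\noindent\emph{Fourth roots of unity.}
The values of $\sigma$ on $\bar ccc$, $c\bar cc$, $cc\bar c$ are $5,4,6$ if $c=a$, and $6,5,4$ if $c=b$. By Lemma~\ref{three}, the sum of $q^{\sigma(w)}(q^{t_w}-q^{t'_w})$ over these words is divisible by $(1-q)(1-q^4)$. Hence $\sum x_i=\sum x'_i$, that is,
\begin{equation}\label{sumd}
d_1+d_2+d_3+d_4=-1,
\end{equation}
and we have the congruence of multisets
\begin{equation}\label{mod4}
\{x_1+1,x_2,x_3+2\}\equiv\{x'_1+1,x'_2,x'_3+2\}\pmod4.
\end{equation}

\medskip\noindent\emph{Roots of unity of large prime order.}
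Let $N$ be a large prime and $\zeta$ a primitive $N$th root of unity. We compare $\Delta$ with Dousse's matrix on the content $c^N\bar c$. The sequences with $N+1$ parts are the same for both matrices. Those with fewer than $N$ parts give no pole at $\zeta$. Those with $N$ parts have one secondary part, and $|\lambda^0|\equiv\sum_i i(\Delta_i-2)\pmod N$. By \eqref{gf}, the sum
\[
S=\sum_{z_1,\dots,z_N}\zeta^{\sum_i i(\Delta_i-2)},
\]
taken over the colour sequences of this content, is therefore the same for both matrices.

Put $\alpha(z)=\Delta(c,z)-2$ and $\beta(z)=\Delta(z,c)-2$. A colour $z$ in the $j$th place, all of whose neighbours are $c$, contributes the factor $\zeta^{(j-1)\alpha(z)+j\beta(z)}$. This is also true for $j=1$ and $j=N$. With $\tau=t_{ccc}-1-e$, we have
\[
\begin{array}{c|cccc}
z&\bar cc&c\bar c&cc&\bar c\\ \hline
\alpha(z)&\tau+x_2&\tau+x_3&\tau+e&-e\\
\alpha(z)+\beta(z)&d_2&d_3&1&-1
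\end{array}
\]
So the sequences containing $\bar cc$ or $c\bar c$ contribute
\[
N\zeta^{-\tau}\bigl(\zeta^{-x_2}\chi(d_2=0)+\zeta^{-x_3}\chi(d_3=0)\bigr).
\]
Any other sequence has $cc$ in some place $i$ and $\bar c$ in some place $j\neq i$. It contributes $\zeta^{i-j-\tau}$, multiplied by $\zeta^{jd_1}$ if $i=j+1$ and by $\zeta^{id_4}$ if $j=i+1$. Indeed,
\[
\Delta(\bar c,cc)-2-\beta(\bar c)-\alpha(cc)=d_1,\qquad \Delta(cc,\bar c)-2-\beta(cc)-\alpha(\bar c)=d_4.
\]
We have $\sum_{i\neq j}\zeta^{i-j}=-N$, and $\sum_{j=1}^{N-1}(\zeta^{jd}-1)=-N\chi(d\neq0)$ for $|d|<N$. Therefore $S=N\zeta^{-\tau}P(\zeta)$, where
\[
P(X)=X^{-x_2}\chi(d_2=0)+X^{-x_3}\chi(d_3=0)-1-X\chi(d_1\neq0)-X^{-1}\chi(d_4\neq0).
\]
For Dousse's matrix, $x=x'=(0,e-1,0)$ and $P=0$. Thus for $\Delta$ the Laurent polynomial $P$ has infinitely many zeros, and so $P=0$.

The equation $P(1)=0$ says that exactly three of the $d_i$ vanish. By \eqref{sumd}, the fourth is $-1$. Using $P=0$ again, we get four cases.
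\begin{itemize}
\item $d_1=-1$. Then $\{x_2,x_3\}=\{0,-1\}$. The choice $x=(-1,0,-1)$, $x'=(0,-2,0)$ violates \eqref{mod4}. So $x=x'=(-1,-1,0)$.
\item $d_4=-1$. Then $\{x_2,x_3\}=\{0,1\}$. The choice $x=(0,1,0)$, $x'=(1,-1,1)$ violates \eqref{mod4}. So $x=x'=(0,0,1)$.
\item $d_2=-1$. Then $x=(0,y-1,0)$ and $x'=(y,-1,0)$ for some $y$.
\item $d_3=-1$. Then $x=(0,0,y)$ and $x'=(0,y,0)$ for some $y$.
\end{itemize}
In the last two cases \eqref{mod4} gives $4\mid y$. We now show that $y=0$.

\medskip\noindent\emph{Sixth roots of unity.}
Let $\xi$ be a primitive sixth root of unity, so that $1-\xi=\xi^{-1}$ and $1+\xi^2=\xi$. Multiply \eqref{gf}, with $N=3$, by $2(1+q)(1+q^3)$ and let $q\to\xi$. For $j=1,2,3$ we obtain respectively
\begin{equation}\label{sixth}
\eta\,\xi^{-2\Delta_1-\Delta_2-1},\qquad \eta\,(1+\xi)\xi^{\Delta_1-\Delta_2},\qquad \eta\,\xi^{\Delta_1+2\Delta_2+2}.
\end{equation}
Let $Q(y)$ be the sum of these numbers over the colour sequences with three parts and content $c^3\bar c$. The coefficient of $c^3\bar c$ in the product has no pole at $\xi$, and neither have the generating functions of the sequences with two or four parts. Hence $Q(y)=0$.

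We also have $Q(0)=0$. Indeed, when $y=0$ we have $t=t'$ on the four relevant words, where $t$ takes at most two consecutive values. Adding a constant to $t$ and $t'$ multiplies all the numbers \eqref{sixth} by the same power of $\xi$. So we may assume that these values lie in $\{-1,0,1\}$. Then Lemma~\ref{four} applies with $U_w$ empty, and there is no pole at $\xi$.

Now $y$ only enters in $\Delta(c,z)$ and $\Delta(z,c)$, where $z=\bar cc$ if $d_2=-1$ and $z=c\bar c$ if $d_3=-1$. We have $\Delta(c,z)+\Delta(z,c)=3$, and $\Delta(c,z)-y$ does not depend on $y$. By \eqref{sixth}, the three sequences containing $z$ contribute $-2\eta(1+\xi)\xi^{2\Delta(c,z)}$ to $Q(y)$. Hence $\xi^{2y}=1$, and so $12\mid y$.

If $y\neq0$, some word $w$ of content $c^2\bar c$ has $t_w\leq-11$ or $t'_w\geq11$. Since $\sigma(w)\leq6$, the levels $(p,s)=(-10,0)$ or $(s,p)=(-5,0)$ then give a $\Delta$-partition with negative sum. This contradicts \eqref{product}, so $y=0$.

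\medskip
We have proved that $t=t'$, and that $\delta(w)\in\{0,1\}$ unless $w$ has content $a^2b^2$. As the $E_w$ of Lemma~\ref{three} have non-negative coefficients, they all vanish. So $t$ takes its values in $\{-1,0,1\}$.

\subsection{The remaining inequalities}
The conditions on $\delta$ obtained so far are
\begin{gather*}
t_{aba}\leq t_{baa}\leq t_{aaa}\leq t_{aab}\leq t_{aba}+1,\\
t_{bba}\leq t_{bab}\leq t_{abb}\leq t_{bbb}\leq t_{bba}+1.
\end{gather*}
They imply that $\delta(baab),\delta(abba)\in\{0,1\}$. With $f=t_{bab}-t_{aba}\in[-2,2]$, they also give
\begin{gather*}
\delta(baba)=f,\qquad \delta(abab)=1-f,\\
|\delta(bbaa)-f|\leq1,\qquad|\delta(aabb)-(1-f)|\leq1.
\end{gather*}

All values of $\delta$ lie in $[-2,3]$. Call a word of content $a^2b^2$ \emph{bad} if $\delta(w)\in\{-1,2\}$. There are at most four bad words. Sum the formula of Lemma~\ref{four} over this content, and take the residue at a primitive cube root of unity $\omega$. Three consecutive powers of $\omega$ add up to zero, so
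\[
\sum_{w\text{ bad}}\omega^{\sigma(w)+\theta_1+\theta_2}=0.
\]
Thus either no word is bad, or exactly three are and their exponents are distinct modulo $3$.

If $f\in\{-1,2\}$, then $abab$ and $baba$ are bad. Their exponents are $11+t_{aba}+t_{bab}$ and $8+t_{aba}+t_{bab}$, which is impossible. So these two words are not bad, and therefore no word is. If $f=-2$, then $t_{aba}=t_{baa}=1$ and $t_{bab}=t_{bba}=-1$, so that $bbaa$ is bad. Hence $f\in\{0,1\}$. Then $\delta(aabb)$ and $\delta(bbaa)$ lie in $[-1,2]$, and so in $\{0,1\}$. This proves \eqref{ineq}.

\subsection{Differences between secondary parts}
We now know that $\Delta_t$ satisfies \eqref{product}, and that $\Delta$ differs from $\Delta_t$ only through $\gamma$. By Lemma~\ref{four}, on each content of four letters,
\begin{equation}\label{perm}
\text{the numbers $\sigma(w)+2\gamma(w)$ are a rearrangement of the numbers $\sigma(w)$.}
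\end{equation}
In particular $\gamma(aaaa)=\gamma(bbbb)=0$.

We get more information from five letters. Let $w=c_1c_2c_3c_4$, $z=c_1c_2$, $z'=c_3c_4$ and $\rho=2+\ep_3$. The differences between a part coloured $z$ and a part coloured $z'$ which are allowed by only one of the two matrices are the numbers $g=\Delta_t(z,z')+2j$ with $0\leq j<\gamma(w)$ or $\gamma(w)\leq j<0$. Give them the sign $+$ in the first case and $-$ in the second. Since $2\rho+g=\sigma(w)+2j$, statement \eqref{perm} means that on each content
\begin{equation}\label{signed}
\sum_{w,g}\pm q^{2\rho+g}=0.
\end{equation}

A sequence with five letters which is allowed by only one matrix consists of such a pair $(k+g)_z,k_{z'}$, preceded or followed by a part of some primary colour $c$. For fixed $w$, $g$ and $c$, the generating function of these sequences is, up to a Laurent polynomial,
\begin{multline*}
\sum_{k\in\rho+2\N}q^{2k+g}\,\frac{q^{k+g+\Delta(c,z)}+q-q^{k+1-\Delta(z',c)}}{1-q}\\
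=\frac{q^{2\rho+g+1}}{(1-q)(1-q^4)}-\frac{q^{3\rho+g+1-\Delta(z',c)}(1-q^{\ell})}{(1-q)(1-q^6)}.
\end{multline*}
Here $\ell=g+\Delta(c,z)+\Delta(z',c)-1=(2\rho+g)+\kappa_c(w)-4$, where
\[
\kappa_c(w)=t_{cc_1c_2}-t_{c_3c_4c}+\ep(c,c_1)-\ep(c_3,c_4)+2\ep(c_4,c).
\]
The signed sum of these series over a content of five letters is zero. The first fractions cancel by \eqref{signed}, so the pole at $q=1$ gives $\sum\pm\ell=0$. Equation \eqref{signed} also gives $\sum\pm1=\sum\pm(2\rho+g)=0$. Hence
\begin{equation}\label{kappa}
\sum\gamma(w)\kappa_c(w)=0,
\end{equation}
where the sum is over the pairs $(w,c)$ such that $wc$ has a given content.

\medskip\noindent\emph{The contents $a^3b$ and $ab^3$.}
Using \eqref{ineq}, we compute
\[
\begin{array}{c|cl|cl}
\sigma(w)&w&\kappa_a(w)&w&\kappa_b(w)\\ \hline
10&aaab&t_{aaa}-t_{aba}\leq1&abbb&t_{bab}-t_{bbb}+1\leq1\\
8&abaa&t_{aab}-t_{aaa}+2\geq2&bbab&t_{bbb}-t_{abb}+2\geq2\\
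9&baaa&t_{aba}-t_{aaa}+2\leq2&babb&t_{bba}-t_{bbb}+2\leq2\\
7&aaba&t_{aaa}-t_{baa}+3\geq3&bbba&t_{bbb}-t_{bab}+3\geq3
\end{array}
\]
The rearrangement \eqref{perm} can only exchange $10$ with $8$, or $9$ with $7$. Each exchange makes a positive contribution to \eqref{kappa} for the content $a^4b$ or $ab^4$. So $\gamma$ vanishes on these eight words.

\medskip\noindent\emph{The content $a^2b^2$.}
Here we have
\[
\begin{array}{c|cccccc}
w&aabb&bbaa&abab&baba&baab&abba\\ \hline
\sigma(w)&10&8&8&6&9&7\\
\kappa_a(w)&0\text{ or }1&2\text{ or }3&0\text{ or }1&2\text{ or }3&0&3\text{ or }4
\end{array}
\]
By \eqref{perm}, the numbers $\Delta(aa,bb)$, $\Delta(bb,aa)$, $\Delta(ab,ab)$, $\Delta(ba,ba)-2$ are $4,2,2,0$ in some order. The coefficient of $a^3b^3$ in \eqref{product} is $q^{12}+O(q^{13})$. If $\Delta(ab,ab)=0$, then $3_{ab},3_{ab},3_{ab}$ has sum $9$. If $\Delta(z,z')=0$ with $\{z,z'\}=\{aa,bb\}$, then $6_{ba},3_z,3_{z'}$ and $5_z,5_{z'},2_{ba}$ both have sum $12$. Both situations are impossible. Therefore $\Delta(ba,ba)=2$, and it remains to locate the entry $4$.

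Apply \eqref{kappa} to the content $a^3b^2$. The words with even $\sigma$ contribute $0$ if $\Delta(aa,bb)=4$, at least $1$ if $\Delta(bb,aa)=4$, and at least $-1$ if $\Delta(ab,ab)=4$. An exchange of $9$ with $7$ contributes at least $3$. So either $\Delta=\Delta_t$, or the only entries which differ from those of $\Delta_t$ are
\begin{equation}\label{last}
\Delta(aa,bb)=2,\qquad\Delta(ab,ab)=4.
\end{equation}

Suppose that \eqref{last} holds. Then \eqref{kappa} gives $\kappa_c(aabb)=\kappa_c(abab)$ for $c=a,b$, that is,
\[
t_{aab}-t_{aaa}=t_{aba}-t_{bba},\qquad t_{bbb}-t_{abb}=t_{baa}-t_{bab}.
\]
By \eqref{ineq}, each left-hand side is $0$ or $1$. If the first were $1$, we would have $t_{baa}=t_{bba}<t_{aba}$, contrary to \eqref{ineq}. If the second were $1$, we would have $t_{abb}=t_{bba}$, hence $t_{baa}=t_{bab}$, again a contradiction. So all four differences vanish. This means that $\Delta(c,aa)=\Delta(c,ab)$ and $\Delta(bb,c)=\Delta(ab,c)$ for $c=a,b$.

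Consequently, replacing consecutive parts $(k+2)_{ab},k_{ab}$ by $(k+2)_{aa},k_{bb}$ is a bijection from the $\Delta_t$-partitions with at most two secondary parts to the $\Delta$-partitions with at most two secondary parts. It preserves the sum and the content. So the sequences of three secondary parts with content $a^3b^3$ must have the same generating function for both matrices.

Each such colour sequence contributes $q^m/((1-q^2)(1-q^4)(1-q^6))$, where $m$ is its least sum. The values of $m$ which change are the following.
\[
\begin{array}{c|cc}
\text{colours}&\Delta_t&\Delta\\ \hline
ab,ab,ab&15&21\\
ab,ab,ba&14&16\\
ba,ab,ab&16&20\\
aa,bb,ab&17&15\\
ab,aa,bb&19&15\\
aa,bb,ba&16&14\\
ba,aa,bb&20&16
\end{array}
\]
The two columns are different multisets, so \eqref{last} is impossible. Hence $\Delta=\Delta_t$, and Theorem~\ref{th:main} is proved.\qed

\section{Conclusion}
By Theorems~\ref{th:main} and~\ref{th:words}, with two primary colours the infinite product alone forces a matrix to preserve words, up to exchanging $a$ and $b$. This is false with three colours.

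To see it, take $a<b<c$ and $\ep(c_1,c_2)=\chi(c_1\leq c_2)$. In Konan's matrix, the columns $ab$ and $ac$ are equal, and so are the rows $ba$ and $ca$. Exchange the two entries $\Delta(ac,ba)=1$ and $\Delta(ab,ca)=3$. Consecutive pairs $(2k+1)_{ac},(2k)_{ba}$ cannot overlap, and replacing each of them by $(2k+1)_{ab},(2k)_{ca}$ is a bijection onto the partitions for the new matrix. This matrix therefore gives the product $\prod_{n\geq1}(1+aq^n)(1+bq^n)(1+cq^n)$, although it is not of the form \eqref{general}.

Theorem~\ref{th:words} lists the word-preserving matrices for any number of colours, but we do not know the full list of matrices which give the product with three or more. It would also be interesting to extend Theorem~\ref{th:main} to other conditions on the last part, and to minimal differences which depend on the parity of the primary parts.

\end{document}
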